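\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\usepackage[onehalfspacing]{setspace}

\newtheorem{definition}{Definition}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\begin{document}

\title{The Equilibrium Cost of Bad Controls: Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Spiegler (2023) studies decision makers who estimate the effect of their action from endogenous data, using control variables that may be inappropriate. His main results show that the equilibrium welfare loss depends on whether their sets of controls are ordered. I give short proofs of these results. The characterization for homogeneous preferences follows from one extremal choice and one example. The variance bound for heterogeneous preferences follows from adding up a linear inequality. The proofs also lead to two corrections: the characterization needs acyclicity in place of quasitransitivity, and the variance bound needs a condition on trembles that the original argument uses implicitly.
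\end{abstract}

\section{Introduction}

People who learn the effect of an action from the experience of others do not always control for the right variables. Because they act on what they learn, their mistakes enter the data that others consult. Spiegler (2023) models this feedback and asks how costly the mistakes can be once behavior has settled down.

In his model, a decision maker (DM) has a favorite action $t\in\{0,1\}$ and pays a cost $c$ for departing from it. Actions do not affect the outcome, so every departure is a mistake. DMs come in several types, which control for different variables. The main theorem is a dichotomy for the case in which $t$ is constant (his Propositions 1 and 2). If the types are suitably ordered, nobody errs in equilibrium. If they are not, the probability of error can be arbitrarily close to one. A companion theorem (his Proposition 3) allows $t$ to vary. If the control sets are nested and the outcome depends only on $t$, the loss is at most $\gamma(1-\gamma)$, where $\gamma=\Pr(t=1)$.

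This paper proves these three propositions from scratch, under the same numbering. Two observations do the work.

The first is that the dichotomy turns on one question about a group of types: does some member control for everything that the members observe? If so, this member cannot be misled by the group's behavior, so the group cannot be the set of types who err. If not, each member overlooks a warning sign that another member heeds, and a single example misleads them all. There is no need to arrange the types in layers or to search for cycles.

The second is that a DM who wrongly plays $a=1$ must have data in which at least a fraction $c$ of those who play $a=1$ have $t=1$. This condition is linear in probabilities. When information is nested, it can be added up to give
\[
c\cdot\Pr(a=1)\leq\Pr(t=1).
\]
The variance bound follows without any optimization or concavity argument, in a form that is sharper for a given $c$.

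Two of the original statements are false if read literally. Proposition 2 fails for some sets of types that are acyclic but not quasitransitive (Example 3.1). Proposition 3 fails if trembles can make $a=1$ more likely at $t=0$ than at $t=1$ (Example 4.1). I prove Proposition 1 under a weaker hypothesis, Proposition 2 in every case in which it is true, and Proposition 3 with its implicit assumption stated. Section 5 compares the proofs with the original ones.

\section{The Model}

The model is Spiegler's (2023). There is a preference type $t$, an action $a$ and an outcome $y$, all in $\{0,1\}$. There is also a vector $x=(x_1,\dots,x_K)$ of exogenous variables with finitely many values. The DM's payoff is $y-c\cdot\mathbf{1}[a\neq t]$, where $c\in(0,1)$.

Each \textit{data type} $i$ in a finite set $N$ is a pair $C_i\subseteq D_i\subseteq\{1,\dots,K\}$. He observes $t$ and $x_{C_i}$, and he controls for $x_{D_i}$. He is \textit{simple} if $C_i=D_i$. Data types are drawn from $\lambda\in\Delta(N)$, independently of $(t,x)$. Type $i$'s strategy $\sigma_i(a\mid t,x)$ depends on $x$ only through $x_{C_i}$. A strategy profile generates the distribution
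\[
p(t,x,a,y)=p(t,x)\,p(y\mid t,x)\sum_{i\in N}\lambda_i\sigma_i(a\mid t,x),
\]
where the first two factors are exogenous. The \textit{welfare loss} is $c\cdot p(a\neq t)$.

An \textit{$M$-cell} is an event of positive probability that fixes the value of $x_M$. In a $C_i$-cell $B$, type $i$ estimates the effect of the action to be
\begin{equation}
\Delta_i(B)=\sum_{E\subseteq B}p(E\mid B)\left[p(y=1\mid a=1,E)-p(y=1\mid a=0,E)\right], \label{delta}
\end{equation}
where $E$ ranges over $D_i$-cells. Thus, $a=1$ is a best reply at $t=0$ if and only if $\Delta_i(B)\geq c$, and $a=0$ is a best reply at $t=1$ if and only if $\Delta_i(B)\leq-c$.

\begin{definition}
An $\varepsilon$-equilibrium is a fully mixed profile in which every action that is not a best reply has probability at most $\varepsilon$. An equilibrium $\sigma$ is a limit of $\varepsilon_m$-equilibria $\sigma^m$, where $\varepsilon_m\to0$.
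\end{definition}

Full mixing ensures that (\ref{delta}) is defined. A superscript $m$ marks quantities computed under $\sigma^m$. By continuity, $\Delta_i^m(B)\to\Delta_i(B)$ whenever (\ref{delta}) is defined under $\sigma$ itself.

Say that type $i$ \textit{errs} at $t$ in the $C_i$-cell $B$ if $p(t,B)>0$ and $\sigma_i$ assigns positive probability to $a\neq t$ there. In that case, for all large $m$,
\begin{equation}
\Delta_i^m(B)\geq c\ \text{ if }t=0,\qquad\Delta_i^m(B)\leq-c\ \text{ if }t=1. \label{err}
\end{equation}

Data types and preference types that have probability zero affect neither the data nor the loss. When proving upper bounds, I therefore assume that every $\lambda_i$ is positive. When constructing an equilibrium, I leave such types out, since they can be assigned best replies along a convergent subsequence.

\section{Analysis: Homogeneous Preferences}

Throughout this section, $t=0$ with probability one.

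\begin{definition}
A type $i\in S$ is a top of $S\subseteq N$ if $D_i\supseteq C_j$ for all $j\in S$. The set $N$ is ordered if every nonempty $S\subseteq N$ has a top.
\end{definition}

Spiegler writes $iPj$ for $D_i\supseteq C_j$, and $P^*$ for the asymmetric part of $P$. In these terms, $N$ is ordered if and only if $P$ is complete and $P^*$ is acyclic, a familiar fact from Sen (1970). Indeed, an incomparable pair has no top, and neither does a $P^*$-cycle. Conversely, acyclicity provides a $P^*$-undominated member of $S$, and completeness makes it a top. In particular, $N$ is ordered under Spiegler's hypothesis that $P$ is complete and \textit{quasitransitive} (i.e., $P^*$ is transitive).

\begin{proposition}
Let $\gamma=0$. If $N$ is ordered, every equilibrium has zero welfare loss.
\end{proposition}

\begin{proof}
Suppose the set $S$ of types who err is nonempty. Let $i$ be a top of $S$, and let $B$ be a cell in which he errs. Types in $S$ observe only variables in $D_i$, and the others always play $0$. Hence $p(a\mid x)$ is constant on each $D_i$-cell, so $a$ and $y$ are independent there.

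If $S\neq N$, both actions occur in every $D_i$-cell in $B$, and so $\Delta_i^m(B)\to\Delta_i(B)=0$. If $S=N$, the same independence holds under every $\sigma^m$, and so $\Delta_i^m(B)=0$. Both cases contradict (\ref{err}).
\end{proof}

\begin{proposition}
Let $\gamma=0$. If $N$ is not ordered, then for all $c,\beta\in(0,1)$ there are $\lambda$, $p(x,y)$ and an equilibrium with $p(a=1)>\beta$.
\end{proposition}

\begin{proof}
Take a nonempty $S$ with no top, and let $U=\bigcup_{j\in S}C_j$. Then $U\setminus D_i\neq\emptyset$ for every $i\in S$. Let $\lambda$ be uniform on $S$, and fix $q$ with $\max\{c,\beta\}<q<1$. With probability $q$, all the $x_k$ equal $1$ and $y=1$. Otherwise $y=0$ and exactly one $x_k$ is switched to $0$, with $k$ uniform on $U$. Let each type play $0$ if he observes a zero, and $1$ if he does not. Then $p(a=1)\geq q>\beta$.

A $D_i$-cell that fixes some variable at zero has $y=0$, so it contributes nothing to (\ref{delta}) under any trembles. Thus a type who observes a zero strictly prefers $a=0$.

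In the cell $B$ where type $i$ observes no zero, the only contribution comes from the cell $E$ where $x_{D_i}$ has no zero. Action $0$ occurs in $E$, because the zero may fall in $U\setminus D_i$, where some other type observes it. Moreover, the event $y=1$ lies within $E$ and implies $a=1$. Therefore $p(y=1\mid a=0,E)=0$, and
\[
\Delta_i(B)=p(E\mid B)\cdot\frac{q}{p(a=1,E)}\geq q>c.
\]
Since both actions occur in $E$, the strict preference for $a=1$ survives small trembles. Hence the profile is an equilibrium.
\end{proof}

\bigskip

The two propositions are exact complements. The following example shows that quasitransitivity cannot serve as the dividing line.

\bigskip

\noindent\textit{Example 3.1}

\noindent Let $K=2$, and let the pairs $(C_i,D_i)$ for $i=1,2,3$ be
\[
(\{1\},\{1,2\}),\qquad(\{2\},\{2\}),\qquad(\emptyset,\{1\}).
\]
We have $1P^*2$ and $2P^*3$, but both $1P3$ and $3P1$. Thus $P$ is not quasitransitive, and Proposition 2 of Spiegler (2023) asserts that the probability of error can be close to one. However, the lowest-numbered member of any group is a top, so the loss is always zero. $\square$

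\bigskip

For simple types the discrepancy disappears. In that case $P$ is transitive, and both conditions say that the sets $C_i$ are nested.

\section{Analysis: Heterogeneous Preferences}

Now let $\gamma\in(0,1)$, and write $\delta_t=p(y=1\mid t)$. Call a profile \textit{monotone} if $\sigma_i(1\mid1,x)\geq\sigma_i(1\mid0,x)$ for all $i$ and $x$. Every equilibrium is monotone: if $\sigma_i(1\mid0,x)>0$, then $\Delta_i^m\geq c$ at $x$ for large $m$, which forces $\sigma_i(1\mid1,x)=1$. But an $\varepsilon$-equilibrium need not be monotone, and this matters.

\bigskip

\noindent\textit{Example 4.1}

\noindent Let $y=t$ and $c<\gamma$, with a single type who controls for nothing.

Suppose he plays $a=0$ with probability $\varepsilon$ at $t=0$ and $\varepsilon^2$ at $t=1$. Then $\Delta\to\gamma>c$ as $\varepsilon\to0$, so always playing $1$ is an equilibrium. Its loss is $c(1-\gamma)$, which approaches $\gamma(1-\gamma)$ as $c\uparrow\gamma$. This is Spiegler's example, and it shows that the bound below is tight.

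Suppose instead that he plays $a=1$ with probability $\varepsilon$ at $t=0$ and $\varepsilon^2$ at $t=1$. These trembles are not monotone. Now $\Delta\to-\gamma<-c$, so always playing $0$ is also an equilibrium. Its loss is $c\gamma$. For $\gamma=0.9$ and $c=0.8$, this is $0.72$, whereas $\gamma(1-\gamma)=0.09$. $\square$

\bigskip

Spiegler takes monotonicity for granted at the profiles from which beliefs are computed, both in his Example 4.1 and in Step 2 of his proof. The next definition records this assumption, and imposes it only when trembles are needed.

\begin{definition}
An equilibrium is regular if both actions occur in every $C_i$-cell of every type $i$, or if the profiles $\sigma^m$ can be chosen to be monotone.
\end{definition}

\begin{proposition}
Suppose that the types are simple, the sets $C_i$ are nested, and $y\perp x\mid t$. Then the welfare loss in any regular equilibrium is at most $\gamma(1-\gamma)$. If $\delta_1\geq\delta_0$, it is at most $\min\{\gamma(1-c),\,c(1-\gamma)\}$.
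\end{proposition}

\begin{proof}
Swapping the labels $0$ and $1$ for both $t$ and $a$ if necessary, assume $\delta_1\geq\delta_0$. Since $y\perp(a,x)\mid t$, formula (\ref{delta}) reads
\begin{equation}
\Delta_i(B)=(\delta_1-\delta_0)\left[p(t=1\mid a=1,B)-p(t=1\mid a=0,B)\right]. \label{simple}
\end{equation}

\noindent\textbf{Step 1}: Nobody errs at $t=1$.

\noindent Otherwise, let $S$ be the set of types who do, let $i$ be a top of $S$, and let $B$ be a cell in which he errs at $t=1$. On $B$, the types in $S$ have monotone strategies that depend only on $t$, and the others play $1$ whenever $t=1$. So $a$ and $t$ are nonnegatively correlated on $B$.

If both actions occur in $B$, then (\ref{simple}) gives $\Delta_i^m(B)\to\Delta_i(B)\geq0$. If not, everybody plays $0$ in $B$, so $S=N$. By regularity we can then take every $\sigma^m$ to be monotone, and the same argument gives $\Delta_i^m(B)\geq0$. Both cases contradict (\ref{err}).

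\bigskip

\noindent\textbf{Step 2}: $c\cdot p(a=1)\leq\gamma$.

\noindent Every $x$ of positive probability belongs to a cell $B$ that satisfies
\begin{equation}
c\cdot p(a=1,B)\leq p(t=1,B). \label{linear}
\end{equation}
If $a=t$ with certainty at $x$, take $B=\{x\}$. Otherwise some type $i$ errs at $t=0$ in a $C_i$-cell $B$ that contains $x$. Then (\ref{err}) and (\ref{simple}) give $c\leq p^m(t=1\mid a=1,B)$, and (\ref{linear}) follows by letting $m\to\infty$.

Because the sets $C_i$ are nested, any two of the chosen cells are nested or disjoint. The maximal ones therefore partition the support of $x$. Adding (\ref{linear}) over them proves the claim.

\bigskip

To finish, let $e=p(a\neq t)$. By Step 1, $e\leq1-\gamma$ and $p(a=1)=\gamma+e$. By Step 2, $c(\gamma+e)\leq\gamma$. Hence
\[
ce\leq\min\{\gamma(1-c),\,c(1-\gamma)\}\leq\gamma(1-\gamma),
\]
where the last inequality uses the first term if $c\geq\gamma$ and the second if $c\leq\gamma$.
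\end{proof}

\bigskip

The two terms in the minimum have different sources. When $c$ is small, the loss is limited by the number of DMs with $t=0$. When $c$ is large, it is limited because each mistake dilutes the evidence that makes $a=1$ look effective.

\section{Relation to Earlier Proofs}

The model and the results being reproved are due to Spiegler (2023), whose solution concept builds on Spiegler (2016).

The idea behind Proposition 1, that a type who controls for all variation in behavior cannot be misled, is his. He partitions $N$ into layers and runs an induction over them. Choosing a top among the types who err replaces both steps, and shows exactly which property of $N$ is used. The treatment of trembles is added here.

For Proposition 2, he selects one variable per type and analyzes two examples, one for an incomparable pair and one for a cycle of length three. I keep his device of a rare zero that signals $y=0$. Letting the zero fall anywhere in $U$ removes the selection and the case distinction. It also covers longer cycles, which his argument misses because it assumes that a complete relation that is not quasitransitive has a strict cycle of length three.

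His proof of Proposition 3 has five steps. Formula (\ref{simple}) is his first step, and my Step 1 condenses the induction in his second and third. His last two steps bound the loss at each $x$ by a nonlinear expression, maximize it over a mixing probability, and apply Jensen's inequality to an average with equilibrium-dependent weights. The linear inequality (\ref{linear}) replaces all of this. Summing over maximal cells is the standard argument behind the maximal inequality for martingales (Doob (1953)). Here the martingale is $p(t=1\mid a=1,x_{C_i})$, as $C_i$ grows.

These comparisons, and the two corrections, refer to the arXiv text of May 2023. Later drafts, leading to Spiegler (2025), thank Omer Tamuz for help with one proof. I did not have access to the proofs in those versions, and they may overlap with some of the arguments here. The last two propositions of the 2023 text are examples with heterogeneous preferences and non-nested controls, which I have not revisited.

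\section{Conclusion}

Order among the types limits the cost of bad controls in two ways. It ensures that any group of mistaken DMs has a member who controls for everything the group observes. With simple types, it also allows the evidence behind different mistakes to be added up without double counting. The first fact, with its converse, gives the dichotomy for homogeneous preferences. The two together give the variance bound.

\end{document}
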